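\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\renewcommand{\qedsymbol}{QED}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\rr}{\mathsf{r}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Optimal effective Hamiltonians in strong fields]{Optimal error
bounds for effective Hamiltonians of atoms in very strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

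\begin{document}

\begin{abstract}
Brummelhuis and Duclos approximated the resolvent of an $N$-electron atom
in a strong homogeneous magnetic field $B$ by those of one-dimensional
effective Hamiltonians. We determine the exact order of the error for
their projected model and for their Coulomb model. In both cases it is
$B^{-1/2}\log B$, in place of $B^{-1/2}(\log B)^2$ and
$B^{-1/4}(\log B)^{3/2}$. Our constants do not depend on the angular
momentum, and for the projected model it need not be fixed. The leading
error is an explicit contact interaction. Including it gives two new
models, with resolvent error of order $B^{-3/4}(\log B)^{1/2}$, which no
Hamiltonian on the lowest Landau band can improve, and with eigenvalue
error $B^{-1}$ up to logarithms.
\end{abstract}

\maketitle

\section{\bf Introduction}

Consider $N$ electrons and a fixed nucleus of charge $Z>0$ in the field
$\mathbb{B}=(0,0,B)$. With all spins pointing against the field, and in
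atomic units, the Pauli operator is
\begin{equation}
H=\sum_{j=1}^N\Big(\frac12\big(-i\nabla_j-\tfrac12\mathbb{B}\wedge r_j\big)^2
-\frac B2-\frac Z{|r_j|}\Big)+\sum_{j<k}\frac1{|r_j-r_k|}
\end{equation}
on $L^2(\R^{3N})$. It commutes with the angular momentum $\mathbb{L}_z$.
By the \emph{channel} $\M$ we mean the eigenspace $\mathbb{L}_z=\M$, for
an integer $\M\ge0$. We put $\eps=B^{-1/2}$ and, following \cite{BD},
define $\alpha\sim\frac12\log B$ by $\alpha+\log\alpha=\frac12\log B$.

It is convenient to treat all Coulomb terms alike. Let $a$ run over the
indices $j$ and the pairs $jk$ with $j<k$, and put
$r_{jk}=(r_j-r_k)/\sqrt2$, $q_j=-Z$, $q_{jk}=1/\sqrt2$. The potential is
then $\V=\sum_aq_a/|r_a|$. We write $r_a=(x_a,y_a,z_a)$ and
$\rho_a^2=B(x_a^2+y_a^2)$.

Let $\Pi$ project onto the lowest Landau band, and let $\Pi_\perp=1-\Pi$.
We have $\Ran\Pi=L^2(\R^N_z;F)$, where $F$ is spanned by the products of
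lowest Landau states. Let $h_0=-\frac12\Delta_z$. The projected model and
the Coulomb model of \cite{BD} are
\begin{gather}
h_\eff=\Pi H\Pi,\qquad h_C=h_0+\sum_aq_av_a,\\
v_a=\mathrm{Pf}\frac1{|z_a|}
+\Big(\log B-\Pi\log\frac{\rho_a^2}4\Pi\Big)\delta(z_a)
=\Pi\frac{d}{dz_a}\Big(\sgn z_a\,\log\frac{2|z_a|}{\eps\rho_a}\Big)\Pi .
\label{va}
\end{gather}
Operators with distributional potentials are defined by their quadratic
forms on $H^1$. For a model $h_\#$ and $\xi\in\mathbb{C}$ we put
$H_\perp=\Pi_\perp H\Pi_\perp$ and
\begin{gather*}
R=(H-\xi)^{-1},\qquad R_\#=(h_\#\oplus H_\perp-\xi)^{-1},\\
d=\dist(\xi,\sigma(H)),\qquad d_\#=\dist(\xi,\sigma(h_\#)),\qquad
\kappa=(\alpha^2+|\xi|)^{1/2}.
\end{gather*}
Norms and spectra refer to the space under consideration. Theorems 1.1
and 1.3 of \cite{BD} state that in a fixed channel, for large $B$ and
real $\xi$ with $d_\#\le\alpha^2/4$,
\begin{equation}\label{old}
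\|R-R_\eff\|\le\frac{C\alpha^2}{\sqrt B\,d_\eff^2},\qquad
\|R-R_C\|\le\frac{C\alpha^{3/2}}{B^{1/4}d_C^2},
\end{equation}
provided $d_\eff\ge c\alpha B^{-1/2}$, respectively
$d_C\ge c\alpha^{3/2}B^{-1/4}$. The constants there depend on $N$, $Z$
and $\M$. Our first result is:

\begin{theorem}\label{T1}
There are $B_0$ and $C$, depending only on $N$ and $Z$, with the
following property. Let $B\ge B_0$ and $\xi\in\mathbb{C}$, and suppose
that either
\begin{enumerate}
\item[(a)] $\#=\eff$ and $\kappa^2\le B^{1/3}$, in any channel or on all
of $L^2(\R^{3N})$; or
\item[(b)] $\#=C$ and $(1+\M)\kappa^2\le B^{1/3}$, in the channel $\M$.
\end{enumerate}
Then $|d-d_\#|\le C\kappa/\sqrt B$ and, whenever $d\,d_\#>0$,
\begin{equation}\label{new}
\|R-R_\#\|\le\frac{C\kappa}{\sqrt B\;d\,d_\#}.
\end{equation}
\end{theorem}

\begin{remarks}
(i) If $d_\#\ge2C\kappa/\sqrt B$, then $d\ge d_\#/2$. So
$\xi\notin\sigma(H)$, and the error is at most
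$2C\kappa/(\sqrt B\,d_\#^2)$.

(ii) In the range covered by \eqref{old} one has $\kappa\le C\alpha$.
Both errors thus become $\alpha/(\sqrt B\,d_\#^2)$. In particular the
Coulomb model, which is solvable for $N=1$, has the same order of
accuracy as the projected one.
\end{remarks}

We next identify the leading error. Let $m_a$ be the angular momentum of
the variable $(x_a,y_a)$, viewed as an operator on $F$; its spectrum is
$\{0,1,\dots\}$. Let $\E_m$ and $\Var_m$ denote mean and variance for the
probability measure $(2^mm!)^{-1}\rho^{2m+1}e^{-\rho^2/2}d\rho$ on
$(0,\infty)$. For one electron and $B=1$, let $\chi_m(x,y)$ be the
normalized lowest Landau state of angular momentum $m$, let $T_1$ be the
operator $H$ without potential, and let
$\gamma_m=\Pi_\perp(\chi_m/|r|)\in L^2(\R^3)$. Define the numbers
\begin{equation}\label{K}
K_m^\perp=\langle\gamma_m,T_1^{-1}\gamma_m\rangle,\qquad
K_m^\parallel=4\int_0^\infty
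\Big(\Var_m\log\rho-\Var_m\arsinh\frac t\rho\Big)dt .
\end{equation}
We will see that they are positive, and bounded uniformly in $m$. With
$k^\perp=\sum_aq_a^2K^\perp_{m_a}\delta(z_a)$ and
$k^\parallel=\sum_aq_a^2K^\parallel_{m_a}\delta(z_a)$, our two corrected
models are
\begin{equation}
h_{\eff+}=h_\eff-\eps k^\perp,\qquad
h_{C+}=h_C-\eps(k^\perp+k^\parallel).
\end{equation}
For $\#=\eff$ and $\eff+$ we put $\ell=\eps$, and work in any channel or
on the whole space. For $\#=C$ and $C+$ we put $\ell=\eps\sqrt{1+\M}$,
and work in the channel $\M$. Finally, let
\begin{equation}\label{beta}
\begin{aligned}
\beta_\eff(\kappa)&=\eps\kappa,&\qquad
\beta_C(\kappa)&=\eps\kappa+\ell^2\alpha\kappa^3,\\
\beta_{\eff+}(\kappa)&=\eps^2\kappa^2,&
\beta_{C+}(\kappa)&=\ell^2\alpha\kappa^3 .
\end{aligned}
\end{equation}

\begin{theorem}\label{T2}
There are positive $B_0,c,C$, depending only on $N$ and $Z$, such that
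for each of the four models, for $B\ge B_0$, and for all
$\xi\in\mathbb{C}$ with $\ell\kappa\le c$ and $d\,d_\#>0$,
\begin{equation}\label{main}
\|R-R_\#\|\le C\Big(\frac{\ell^{3/2}\kappa^{1/2}}{d}
+\frac{\beta_\#(\kappa)}{d\,d_\#}\Big).
\end{equation}
\end{theorem}

The first term in \eqref{main} does not affect the eigenvalues. Let
$E_1\le E_2\le\cdots$ denote the min-max values of an operator.

\begin{theorem}\label{T3}
With the same constants, if $B\ge B_0$ and $\ell\alpha\le c$, then
$$|E_n(H)-E_n(h_\#)|\le C\beta_\#(\alpha)\qquad\text{for all }n\ge1 .$$
Thus the error is $O(\alpha^2/B)$ for $h_{\eff+}$, and
$O((1+\M)\alpha^4/B)$ for $h_{C+}$.
\end{theorem}

The following lower bounds hold for every $N$ and $Z$, whether or not the
atom has a ground state.

\begin{theorem}\label{T4}
Fix a channel $\M$. There are positive $B_1$ and $c$, depending on $N,Z$
and $\M$, such that for $B\ge B_1$ and $\#\in\{\eff,C\}$:
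\begin{enumerate}
\item[(a)] $E_1(h_\#)-E_1(H)\ge c\,\alpha/\sqrt B$;
\item[(b)] if $\xi<E_1(H)$ and $\kappa^2\le cB$, then every bounded
operator $A$ which commutes with $\Pi$ satisfies
$\|R-A\|\ge c\,\kappa^{1/2}/(B^{3/4}d)$;
\item[(c)] if $\xi<E_1(H)$ and $\kappa^2\le B^{1/3}$, then
$\|R-R_\#\|\ge c\,\kappa/(\sqrt B\,d\,d_\#)$.
\end{enumerate}
\end{theorem}

By (c), the bound \eqref{new} is attained, up to a constant, at every
admissible $\xi$ below the spectrum. By (b), it fails for negative $\xi$
with $B^{1/3}\ll|\xi|\ll B$, so the exponent $1/3$ is also optimal. Part
(b) shows in addition that no choice of effective Hamiltonian on the
lowest Landau band can improve the first term of \eqref{main}.

Let us place these results among earlier ones. The one-dimensional
character of the problem was established for hydrogen in \cite{AHS,FW},
and for the ground state energy of atoms in \cite{LSY,BSY}. The models
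$h_\eff$ and $h_C$, and the scheme of combining Feshbach's formula with
Hardy's inequality, are taken from \cite{BD}. That approach was carried
over to molecules in \cite{BBBD} and to excitons in \cite{CDR}; we know
of no later improvement of \eqref{old}. For integrable pair potentials of
range $\eps$ on the line, norm resolvent convergence to contact
interactions is proved in \cite{BCFT,GHL}, in the latter for any number
of bosons and with rates $\eps^s$, $s<1$. The shift of a one-dimensional
coupling constant by excited transverse modes, which is the meaning of
$K^\perp$, is familiar from \cite{O}. The factor $1-2\Phi$ used in
section 4 is a matrix-valued analogue of the cusp factors of \cite{FHHS}.

We turn to particle symmetry. Let $\mathcal{H}_{\rm f}$ be the subspace
of antisymmetric functions.

\begin{theorem}\label{T5}
Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} remain true when all
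operators are restricted to $\mathcal{H}_{\rm f}$, with distances and
min-max values referring to the restrictions.
\end{theorem}

Section 2 contains a regularity estimate for $h_\eff$ on which the rest
depends. It allows us to evaluate errors on the range of the resolvent,
where they are smaller than on $H^1$. Section 3 derives $k^\perp$ from
the Feshbach decomposition, and section 4 derives $k^\parallel$. The
upper bounds are proved in section 5, the lower bounds in section 6, and
Theorem \ref{T5} in section 7. Section 8 has some further comments.

\medskip\noindent{\bf Convention on constants.} The letters $c,C$ denote
positive constants which may change from line to line. They, and the
constants implied by $O(\cdot)$, depend only on $N$ and $Z$, except in
section 6, where they may also depend on $\M$. We always take $B$ large.

\section{\bf The lowest Landau band and traces on hyperplanes}

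Write $H=T+\V$ with $T=B\mathcal N+h_0$. The operator $\mathcal N$ acts
in the transverse variables, with spectrum $\{0,1,\dots\}$ and kernel
$F$. We have $r_a=\sum_jn_{a,j}r_j$ for unit vectors $n_a\in\R^N$, and
$|n_a\cdot n_b|\le1/\sqrt2$ for $a\ne b$. Orthogonal transformations of
the particle index preserve $T$, $\Pi$ and $\mathbb{L}_z$. So, when only
one $a$ is involved, we may suppose that $r_a=r_1$. Since $\chi_m$ is
proportional to $(x+iy)^me^{-\rho^2/4}$, this gives
$$\Pi f(\rho_a)\Pi=\E_{m_a}f,\qquad\text{and}\qquad
0\le m_a\le\M\ \text{ in the channel }\M .$$
From $\E_m\rho^p=2^{p/2}\Gamma(m+1+p/2)/m!$ we get
\begin{equation}\label{mom}
\E_m\rho^2=2m+2,\quad \E_m\rho=(2m+1)\E_m\rho^{-1},\quad
\E_m\rho^{-p}\le\E_0\rho^{-p}<\infty\ \ (0<p<2).
\end{equation}
As $\E_m\rho\,\E_m\rho^{-1}\ge1$, it follows that $\Var_m\rho\le1$.
Moreover $h_\eff=h_0+\V_\eff$, where $\V_\eff=\sum_aq_aV_a(z_a)$ and
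\begin{equation}\label{Va}
V_a(s)=\E_{m_a}(s^2+\eps^2\rho^2)^{-1/2},\qquad
\|V_a(s)\|\le C\omega(s),\quad\omega(s):=\frac1{\eps+|s|}.
\end{equation}

Fix a normalized $\phi\in C_c^\infty(-1,1)$ which is positive on
$[-\frac12,\frac12]$, and a unit vector $X\in F$ of angular momentum
$\M$. We will use the trial functions
\begin{equation}\label{trial}
g_{\nu,i}=X\prod_{j=1}^N\nu^{1/2}\phi\big(\nu z_j-3(j-i)\big),
\qquad\nu>0,\quad i=0,1 .
\end{equation}
On the support of $g_{\nu,0}$ all $|z_a|$ exceed $1/(2\nu)$. Letting
$\nu\to0$, we see that $0$ is in the essential spectrum of $H$ and of
each $h_\#$. Hence
\begin{equation}\label{zero}
d\le|\xi|,\qquad d_\#\le|\xi|,\qquad E_n(H)\le0,\qquad E_n(h_\#)\le0 .
\end{equation}

We now introduce a parameter $\lambda$, subject to
\begin{equation}\label{stand}
\lambda\ge\Lambda\alpha,\qquad\ell\lambda\le c_0 .
\end{equation}
Here $\Lambda\ge1$ is large and $c_0<1$ is small, depending only on $N$
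and $Z$. Put $\xi_0=-\lambda^2/2$ and $\nabla=\nabla_z$. Let
$\|u\|_+^2=\|\nabla u\|^2+\lambda^2\|u\|^2$, and let $\|\cdot\|_-$ be the
dual norm. Notations such as $\|A\|_{0\to+}$ indicate the norms between
which $A$ acts, with $0$ standing for $L^2$. Let $\|g\|_{a,s}$ be the
$L^2$-norm of $g$ on the hyperplane $z_a=s$. For vector-valued $g$ on
$\R^N$ and scalar $\varphi$ on $\R$, define
\begin{gather*}
\|g\|_*^2=\lambda\|g\|^2+\max_a\operatorname*{ess\,sup}_s\|g\|_{a,s}^2,\\
|\varphi|_\lambda=\inf\{\|\varphi_1\|_{L^1}
+\lambda^{-1}\|\varphi_2\|_{L^\infty}:\varphi=\varphi_1+\varphi_2\}.
\end{gather*}
The inequality $\|u\|_{a,s}^2\le\|u\|\,\|\nabla u\|$, Cauchy--Schwarz,
and a splitting of $\omega$ at $|s|=1/\lambda$ give, respectively,
\begin{equation}\label{basic}
\|u\|_*^2\le\frac{C}{\lambda}\|u\|_+^2,\qquad
\int|\varphi(z_a)||g||g'|\,dz\le|\varphi|_\lambda\|g\|_*\|g'\|_*,\qquad
|\omega|_\lambda\le C\alpha .
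\end{equation}
In particular
\begin{equation}\label{Vform}
|\langle u,\V_\eff v\rangle|\le C\alpha\|u\|_*\|v\|_*
\le C\alpha\lambda^{-1}\|u\|_+\|v\|_+ .
\end{equation}
We fix $\Lambda$ so that the last coefficient is at most $1/8$. The form
of $h_\eff-\xi_0$ then lies between $\frac38\|u\|_+^2$ and
$\frac58\|u\|_+^2$. Put $\rr=(h_\eff-\xi_0)^{-1}$.

\begin{lemma}\label{reg}
Let $u=\rr f$ with $\|f\|\le1$. Then
\begin{equation}\label{reg1}
\|u\|_+\le C\lambda^{-1},\qquad\|u\|_*\le C\lambda^{-3/2},\qquad
\|\nabla u\|_*\le C\lambda^{-1/2}.
\end{equation}
Moreover, for $a\ne b$ and $\varphi,\psi\ge0$,
\begin{equation}\label{reg2}
\int\varphi(z_a)\psi(z_b)|u|^2dz
\le C|\varphi|_\lambda|\psi|_\lambda\,\lambda^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from coercivity and \eqref{basic}. For the
third, write $u=2(\lambda^2-\Delta)^{-1}(f-\sum_bq_bV_bu)$ and split
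$V_b$ at $|z_b|=1/\lambda$. The outer part of $V_b$ is bounded by
$C\lambda$. Together with $f$, the outer parts therefore give a source
$f'$ with $\|f'\|\le C$, and \eqref{basic} yields
$\|\nabla(\lambda^2-\Delta)^{-1}f'\|_*\le C\lambda^{-1/2}$.

For the inner part, let $\nabla'$ and $\Delta'$ refer to the directions
orthogonal to $n_b$. Let $\Omega=(\lambda^2-\Delta')^{1/2}$, and let
$u(t)$ be the trace of $u$ on $z_b=t$. Then
$$(\lambda^2-\Delta)^{-1}1_{|z_b|<1/\lambda}V_bu
=\int_{|t|<1/\lambda}S_t\,dt,\qquad
S_t=\frac{e^{-\Omega|z_b-t|}}{2\Omega}V_b(t)u(t).$$
Apart from a factor $-\sgn(z_b-t)$ in its first component, $\nabla S_t$
equals
$$\Theta_t=\tfrac12(1,\nabla'\Omega^{-1})e^{-\Omega|z_b-t|}V_b(t)u(t).$$
The two functions have the same pointwise length, and $\Theta_t$ belongs
to $H^1$. Indeed, a partial Fourier transform shows that
$\|\Theta_t\|_+\le C\omega(t)\|\Omega^{1/2}u(t)\|$ and that
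$\|\Omega^{1/2}u(t)\|\le\|u\|_+$. Hence
$$\|\nabla S_t\|_*=\|\Theta_t\|_*\le C\lambda^{-3/2}\omega(t).$$
Integration in $t$ gives $C\alpha\lambda^{-3/2}\le C\lambda^{-1/2}$,
which proves \eqref{reg1}.

On the hyperplane $z_a=s$, the function $z_b$ is affine with gradient of
length at least $1/\sqrt2$. So the integral of $\psi(z_b)|u|^2$ over it
is at most
$C|\psi|_\lambda(\|u\|_{a,s}\|\nabla u\|_{a,s}+\lambda\|u\|_{a,s}^2)$.
Integrating against $\varphi(s)$ and using \eqref{reg1} gives
\eqref{reg2}.
\end{proof}

Two consequences for the traces $u(s)$ on $z_a=s$ will be needed:
\begin{equation}\label{lip}
\|u(s)-u(0)\|\le C|s|\lambda^{-1/2},\qquad
\|\nabla'u(0)\|\le C\lambda^{-1/2}.
\end{equation}
The second holds at $s=0$, and not just for almost every $s$, by the
first and weak lower semicontinuity.

\section{\bf Estimates for the Feshbach decomposition}

Throughout this section $|\xi|\le\lambda^2$, and no channel needs to be
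fixed. Let $T_\perp\ge B$ be the restriction of $T$ to $\Ran\Pi_\perp$,
and let $R_\perp=(H_\perp-\xi)^{-1}$.

Hardy's inequality and the diamagnetic inequality \cite[Theorem 7.21]{LL}
give $|r_a|^{-2}\le8T+4B$. Hence $\|\V T_\perp^{-1/2}\|\le C$, and
$$\|T_\perp^{-1/2}(\V-\xi)T_\perp^{-1/2}\|\le C\eps+\eps^2\lambda^2
\le C\eps\lambda\le\tfrac12 .$$
The Neumann series shows that $R_\perp$ exists, with
\begin{equation}\label{Rperp}
\|R_\perp\|\le2\eps^2,\qquad\|R_\perp-T_\perp^{-1}\|\le C\eps^3\lambda .
\end{equation}

Let $Y_a=\Pi_\perp|r_a|^{-1}\Pi$ and $Y=\sum_aq_aY_a$. The operator $Y_a$
acts pointwise in $z$, and at $z_a=\eps t$ we have
$Y_a^*Y_a=\eps^{-2}\Var_{m_a}(\rho^2+t^2)^{-1/2}$. This variance is at
most $\E_m(\rho^2+t^2)^{-1}\le|t|^{-1/2}\E_m\rho^{-3/2}$. It is also at
most $t^{-4}\Var_m\rho$, since the function is $t^{-2}$-Lipschitz in
$\rho$. Thus
\begin{equation}\label{y}
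\|Y_a(s)\|\le y_\eps(s):=\eps^{-1}y(s/\eps),\qquad
y(t)=C\min(|t|^{-1/4},t^{-2}).
\end{equation}
Note that $y\in L^1\cap L^2$ and $ty\in L^2$. Since
$0<\|\gamma_m\|\le\|y\|_{L^2}$, we obtain $0<K_m^\perp\le C$.

Let $W=Y^*R_\perp Y$. This is a bounded operator, since
$\V T_\perp^{-1/2}$ is bounded. By \eqref{basic}, \eqref{Rperp} and
\eqref{y},
\begin{equation}\label{YW}
\|Y\|_{+\to0}\le C(\eps\lambda)^{-1/2},\qquad
\|W\|_{+\to-}+\eps\|k^\perp\|_{+\to-}\le C\eps/\lambda .
\end{equation}
For small $c_0$, the operator $G_0=(h_\eff-W-\xi_0)^{-1}$ therefore
exists, with $\|G_0\|_{-\to+}\le4$. Here $W$ is still evaluated at $\xi$.

If $d>0$, Feshbach's formula states that $G=(h_\eff-W-\xi)^{-1}$ exists,
and that
\begin{equation}\label{fesh}
R=\begin{pmatrix}G&-GY^*R_\perp\\
-R_\perp YG&R_\perp+R_\perp YGY^*R_\perp\end{pmatrix}.
\end{equation}
Conversely, $d>0$ whenever $G$ exists. We have $\|G\|\le1/d$ and
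$d\le\lambda^2$. With $\zeta=\xi-\xi_0$, the identities
$G=G_0(1+\zeta G)=(1+\zeta G)G_0$ give
\begin{equation}\label{G}
\|1+\zeta G\|+\|G\|_{-\to+}\le\frac{C\lambda^2}d,\qquad
\|G\|_{0\to+}+\|G\|_{-\to0}\le\frac{C\lambda}d .
\end{equation}
Inserting \eqref{Rperp}, \eqref{YW} and \eqref{G} in \eqref{fesh}, we
find
\begin{equation}\label{off}
\|R-G\oplus R_\perp\|\le C\eps^{3/2}\lambda^{1/2}/d .
\end{equation}

\begin{proposition}\label{P1}
In operator norm,
$$\rr W\rr=\eps\,\rr k^\perp\rr+O(\eps^2\lambda^{-2}),\qquad
G_0=\rr+\eps\,\rr k^\perp\rr+O(\eps^2\lambda^{-2}).$$
\end{proposition}

\begin{proof}
We have $G_0=\rr+\rr W\rr+\rr WG_0W\rr$, and the last term is
$O(\eps^2\lambda^{-4})$ by \eqref{YW}. So it suffices to prove the first
statement. Let $u=\rr f$ and $v=\rr f'$ with $\|f\|,\|f'\|\le1$. Then
$\|Y_au\|,\|Y_av\|\le C\eps^{-1/2}\lambda^{-3/2}$, and \eqref{Rperp}
gives
$$\langle u,Wv\rangle=\sum_{a,b}q_aq_b
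\langle Y_au,T_\perp^{-1}Y_bv\rangle+O(\eps^2\lambda^{-2}).$$

\noindent{\bf Terms with $a\ne b$.} Let $\mathcal G\ge0$ be the
convolution kernel of $(B+h_0)^{-1}$; its integral is $\eps^2$. From
$T_\perp^{-1}=\int_0^\infty e^{-tB\mathcal N}e^{-th_0}dt$ we get
$|T_\perp^{-1}\psi|\le\mathcal G*|\psi|$, where $|\cdot|$ is the norm in
the transverse variables. The term is therefore bounded by
$$\int\mathcal G(z')\int y_\eps(z_a)y_\eps(z_b-z_b')
|u(z)||v(z-z')|\,dz\,dz' .$$
By Cauchy--Schwarz and \eqref{reg2}, applied to translates of $y_\eps$,
the inner integral is at most $C\|y\|_{L^1}^2\lambda^{-2}$. The term is
thus $O(\eps^2\lambda^{-2})$.

\noindent{\bf Terms with $a=b$.} Let $u_0$ be the trace of $u$ on
$z_a=0$, extended as a constant in $z_a$, and similarly for $v_0$. By
\eqref{lip} and \eqref{y},
$$\|Y_a(u-u_0)\|\le C\eps^{1/2}\lambda^{-1/2},\qquad
\|\nabla'Y_au_0\|\le C\eps^{-1/2}\lambda^{-1/2}.$$
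Replacing $u,v$ by $u_0,v_0$ therefore costs $O(\eps^2\lambda^{-2})$.
Next let $T'=T_\perp+\frac12\Delta'$. Then
$0\le T'^{-1}-T_\perp^{-1}\le-\frac12\eps^4\Delta'$, so replacing
$T_\perp$ by $T'$ costs $O(\eps^3\lambda^{-1})=O(\eps^2\lambda^{-2})$.

Now take $r_a=r_1$. In $Y_au_0$ and $Y_av_0$ the other electrons remain
in the lowest Landau level, so $T'$ acts only on $r_1$. It preserves the
angular momentum of $r_1$, and the dilation $r_1\to\eps r_1$ gives
$$\langle Y_au_0,T'^{-1}Y_av_0\rangle
=\eps\langle u(0),K^\perp_{m_a}v(0)\rangle .$$
Summing over $a$ proves the claim.
\end{proof}

\section{\bf The Coulomb model for large fields}

In this section we work in the channel $\M$, with
$\ell=\eps\sqrt{1+\M}$. For $t,\rho>0$ let $P=\arsinh(t/\rho)$ and
$p=\log(2t/\rho)$. Then
$$0\le P-p=\log\frac{1+\sqrt{1+\rho^2/t^2}}2
\le\frac12\log\Big(1+\frac{\rho^2}{t^2}\Big).$$
Define
$$\Phi_a(s)=-\eps\int_{|s|/\eps}^\infty\E_{m_a}(P-p)\,dt,\qquad
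\Phi=\sum_aq_a\Phi_a(z_a).$$
By \eqref{va} and \eqref{Va}, $\Phi_a''=V_a-v_a$. Hence
$D:=h_\eff-h_C=\Delta\Phi$, which means that
\begin{equation}\label{D}
\langle u,Dv\rangle=-\langle(\nabla\Phi)\cdot\nabla u,v\rangle
-\langle(\nabla\Phi)u,\nabla v\rangle .
\end{equation}
Jensen's inequality and \eqref{mom} give
\begin{equation}\label{Phi}
\|\Phi_a'(s)\|\le\theta(s):=\tfrac12\log(1+2\ell^2/s^2),\qquad
\|\Phi_a(s)\|\le\frac{C\ell^2}{\ell+|s|}
\le C\min\big(\ell,\ell^2\omega(s)\big).
\end{equation}
Here $\int(\theta+\theta^2)ds\le C\ell$ and
$\int|s|\theta^2ds\le C\ell^2$. It follows that
\begin{gather}
|\langle u,Dv\rangle|\le C\ell^{1/2}(\|u\|_*\|v\|_++\|u\|_+\|v\|_*)
\le C(\ell/\lambda)^{1/2}\|u\|_+\|v\|_+,\label{Dform}\\
\|\Phi\|\le C\ell,\qquad\|\Phi\rr\|\le C\ell^{3/2}\lambda^{-3/2},\qquad
\|\Phi\|_{+\to-}\le C\ell^2\alpha/\lambda .\label{Phinorm}
\end{gather}

\begin{lemma}\label{Kpar}
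Let $Q_a=4\Phi_aV_a+2\Phi_a'^2$. Then
$\int_\R Q_a\,ds=-\eps K^\parallel_{m_a}$, and
$0<K_m^\parallel\le2\pi\E_m\rho^{-1}\le C$.
\end{lemma}

\begin{proof}
All operators involved are functions of $m_a$, so we fix its value $m$
and write $\bar P=\E_mP$, $\bar p=\E_mp$. Rescaling and integrating by
parts,
$$\eps^{-1}\int_\R Q_a\,ds
=2\int_0^\infty\big(-4(\bar P-\bar p)\bar P+2(\bar P-\bar p)^2\big)dt
=-4\int_0^\infty(\bar P^2-\bar p^2)\,dt .$$
For fixed $\rho$, the function $P^2-p^2$ has $L^1$-norm $C\rho$. Its
primitive $t(P^2-p^2)-2\sqrt{t^2+\rho^2}\,P+2tp$ vanishes at $0$ and at
$\infty$, so its integral is zero. Since
$\bar P^2-\bar p^2=\E_m(P^2-p^2)+\Var_mp-\Var_mP$, the identity follows.

Let $\rho,\rho'$ be independent copies, and let $\hat\rho$ be the larger
one. We have $|\rho\,\partial_\rho p|=1$ and
$|\rho\,\partial_\rho P|=t/\sqrt{t^2+\rho^2}<1$. A variance is half the
mean square difference of two independent copies, so
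$$0<\Var_mp-\Var_mP\le\frac12\,\E\Big[\frac{\hat\rho^2}{t^2+\hat\rho^2}
\log^2\frac\rho{\rho'}\Big].$$
Integrate in $t$, and use $\log^2(\rho/\rho')\le(\rho-\rho')^2/(\rho\rho')$
and \eqref{mom}. This gives
$$0<K_m^\parallel\le\pi\,\E\Big[(\rho-\rho')^2
\Big(\frac1\rho+\frac1{\rho'}\Big)\Big]
=2\pi\big(\E_m\rho^2\,\E_m\rho^{-1}-\E_m\rho\big)=2\pi\E_m\rho^{-1}.
\qedhere$$
\end{proof}

By \eqref{YW}, \eqref{Dform} and this lemma, we can choose $c_0$ so that
for each of the four models the form of $h_\#-\xi_0$ lies between
$\frac14\|u\|_+^2$ and $\frac34\|u\|_+^2$.

\begin{proposition}\label{P2}
Let $h=h_C-\eps k$, where $k=0$ or $k=k^\perp+k^\parallel$. Then, in
operator norm,
$$(h-\xi_0)^{-1}=\rr-2(\Phi\rr+\rr\Phi)+\eps\,\rr(k-k^\parallel)\rr
+O(\ell^2\alpha/\lambda).$$
\end{proposition}

\begin{proof}
Both sides are self-adjoint, so it suffices to compare their expectations
in a unit vector $f$. We write $A[u]=\langle u,Au\rangle$ for quadratic
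forms. Put $U=D+\eps k$, so that $h=h_\eff-U$. Let $u=\rr f$ and
$w=-2\Phi u$. By \eqref{reg1}, \eqref{Phi} and $\ell\lambda\le1$,
\begin{equation}\label{w}
\|w\|\le C\ell\lambda^{-2},\qquad\|w\|_*\le C\ell\lambda^{-3/2},\qquad
\|w\|_+\le C\ell^{1/2}\lambda^{-3/2}.
\end{equation}

\noindent{\bf The residual.} Let $e=f-(h-\xi_0)(u+w)$. Since
$h_0w=Du+(\nabla\Phi)\cdot\nabla u+\operatorname{div}(\Phi\nabla u)$, the
singular term $Du$ cancels, and
$$e=\eps ku-(\nabla\Phi)\cdot\nabla u-\operatorname{div}(\Phi\nabla u)
+(\xi_0-\V_\eff+U)w .$$
We claim that $\|e\|_-\le C\ell/\lambda$. The first term has norm at most
$C\eps\lambda^{-2}$. By \eqref{basic} and \eqref{reg1}, the second has
norm at most
$C\|\theta\|_{L^1}\|\nabla u\|_*\lambda^{-1/2}\le C\ell/\lambda$. The
third has norm at most $\|\Phi\nabla u\|\le C\ell/\lambda$. For the last,
combine \eqref{w} with \eqref{Vform} and \eqref{Dform}.

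Expanding $\langle e,(h-\xi_0)^{-1}e\rangle=O(\ell^2\lambda^{-2})$ and
using $(h_\eff-\xi_0)u=f$, we obtain
\begin{equation}\label{var}
\langle f,(h-\xi_0)^{-1}f\rangle
=\langle f,u\rangle-(h_\eff-\xi_0)[w]+U[u+w]+O(\ell^2\lambda^{-2}).
\end{equation}

\noindent{\bf Terms containing $w$.} By \eqref{w}, \eqref{Vform} and the
first inequality in \eqref{Dform}, each of $\lambda^2\|w\|^2$,
$\V_\eff[w]$, $U[w]$ and $\eps\langle u,kw\rangle$ is
$O(\ell^2\lambda^{-2})$. So are $\|\Phi\nabla u\|^2$ and
$\ell\int\theta(z_a)|u||\nabla u|\,dz$. With $I=\|(\nabla\Phi)u\|^2$, it
follows from $\nabla w=-2(\nabla\Phi)u-2\Phi\nabla u$ and \eqref{D} that
$$\tfrac12\|\nabla w\|^2=2I+O(\ell^2\lambda^{-2}),\qquad
\langle u,Dw\rangle=2I+O(\ell^2\lambda^{-2}).$$
The right side of \eqref{var} is therefore
\begin{equation}\label{var2}
\langle f,u\rangle+\eps k[u]+D[u]+2I+O(\ell^2\lambda^{-2}).
\end{equation}

\noindent{\bf The term $D[u]$.} By \eqref{D},
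$D[u]=-2\re\langle\nabla(\Phi u),\nabla u\rangle
+2\langle\Phi\nabla u,\nabla u\rangle$. Testing the equation for $u$
against $\Phi u\in H^1$ gives
$$D[u]=-4\re\langle\Phi u,f\rangle+4\re\langle\Phi u,\V_\eff u\rangle
+2\lambda^2\Phi[u]+2\langle\Phi\nabla u,\nabla u\rangle .$$
By \eqref{basic} and \eqref{Phi}, the last two terms are at most
$C\ell^2\alpha(\lambda^2\|u\|_*^2+\|\nabla u\|_*^2)
\le C\ell^2\alpha/\lambda$.

Now expand $4\re\langle\Phi u,\V_\eff u\rangle+2I$ as a sum over $a$ and
$b$. By \eqref{reg2}, the terms with $a\ne b$ are at most
$C(\ell^2\alpha^2+\ell^2)\lambda^{-2}\le C\ell^2\alpha/\lambda$. The term
with $a=b$ is $q_a^2\int\langle u(s),Q_a(s)u(s)\rangle ds$. By
\eqref{reg1} and \eqref{lip}, replacing $u(s)$ by $u(0)$ in it costs at
most
$$C\int(\ell^2\omega^2+\theta^2)\min(|s|\lambda^{-2},\lambda^{-3})\,ds
\le C\ell^2\alpha\lambda^{-2}.$$
Lemma \ref{Kpar} now gives
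$$D[u]+2I=-2\langle f,(\Phi\rr+\rr\Phi)f\rangle-\eps k^\parallel[u]
+O(\ell^2\alpha/\lambda).$$
Inserting this in \eqref{var2} proves the proposition.
\end{proof}

\section{\bf Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

Let $\rr_\#=(h_\#-\xi_0)^{-1}$. For the models $\eff$ and $\eff+$ we set
$\Phi=0$. We have $\|\rr k^\perp\rr\|+\|\rr k^\parallel\rr\|\le
C\lambda^{-3}$ by \eqref{reg1}, and
$\rr_{\eff+}=\rr+\eps\,\rr k^\perp\rr+O(\eps^2\lambda^{-4})$ by
\eqref{YW}. Propositions \ref{P1} and \ref{P2} therefore give, for all
four models,
\begin{equation}\label{ref}
G_0-\rr_\#=2(\Phi\rr+\rr\Phi)+O\big(\beta_\#(\lambda)\lambda^{-4}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\lambda=\Lambda\kappa$ and $c\le c_0/\Lambda$. Then \eqref{stand}
holds and $|\xi|\le\lambda^2$. Write $G_\#=(h_\#-\xi)^{-1}$. It satisfies
\eqref{G} with $d_\#$ in place of $d$, by the same argument. Since
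$(1+\zeta G)G_0=G$ and $\rr_\#(1+\zeta G_\#)=G_\#$,
$$G-G_\#=(1+\zeta G)(G_0-\rr_\#)(1+\zeta G_\#).$$
The remainder in \eqref{ref} contributes at most
$C\beta_\#(\lambda)/(d\,d_\#)$. For the terms with $\Phi$, \eqref{G} and
\eqref{Phinorm} give
$$\|(1+\zeta G)\Phi\rr\|\le\|\Phi\rr\|
+|\zeta|\,\|G\|_{-\to0}\|\Phi\|_{+\to-}\|\rr\|_{0\to+}
\le C\Big(\frac{\ell^{3/2}}{\lambda^{3/2}}
+\frac{\ell^2\alpha\lambda}d\Big).$$
The same bound, with $d_\#$, holds for $\rr\Phi(1+\zeta G_\#)$. Put
$\eta=\ell^{3/2}\kappa^{1/2}$ and $\beta=\beta_\#(\kappa)$. Together with
\eqref{off}, we arrive at
\begin{equation}\label{sym}
\|R-R_\#\|\le C\eta\Big(\frac1d+\frac1{d_\#}\Big)+\frac{C\beta}{d\,d_\#}.
\end{equation}
Now $\|R\|=1/d$. By \eqref{zero} and \eqref{Rperp}, also
$\|R_\#\|=1/d_\#$. So \eqref{sym} implies
$|d-d_\#|\le C\eta(d+d_\#)+C\beta$. Since $\eta\le(\ell\kappa)^{3/2}$, we
have $C\eta\le\frac13$ for small $c$, and then $d\le2d_\#+C\beta$. Hence
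$\eta/d_\#\le2\eta/d+C\beta/(d\,d_\#)$, and \eqref{sym} becomes
\eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In both cases the hypothesis reads $\ell\kappa\le B^{-1/3}$, so Theorem
\ref{T2} applies. As $d_\#\le\kappa^2$ and $\alpha\le B^{1/6}$,
$$\ell^{3/2}\kappa^{1/2}d_\#\le\kappa(\ell\kappa)^{3/2}\le\eps\kappa,
\qquad\ell^2\alpha\kappa^3\le\alpha B^{-2/3}\kappa\le\eps\kappa .$$
This proves \eqref{new}. Comparing the norms of $R$ and $R_\#$ gives
$|d-d_\#|\le C\eps\kappa$ for non-real $\xi$, and the real case follows
by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\lambda=\Lambda\alpha$ and $\xi=\xi_0$. Then $R_\perp$, $W$ and
$G=G_0$ are non-negative. For a bounded self-adjoint operator $A$, let
$\mu_n(A)=-E_n(-A)$. These numbers are $1$-Lipschitz in $A$, and
$\mu_n(SS^*)=\mu_n(S^*S)$ for every bounded $S$. By \eqref{fesh},
$R=SS^*$ with
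$$S=\begin{pmatrix}G_0^{1/2}&0\\
-R_\perp YG_0^{1/2}&R_\perp^{1/2}\end{pmatrix}.$$
In particular $H>\xi_0$. By \eqref{Rperp} and \eqref{YW},
$$\|S^*S-G_0\oplus R_\perp\|\le C\eps^{5/2}\lambda^{-1/2}
\le C\eps^2\lambda^{-2}.$$
Also $\mu_n(G_0)\ge\mu_n(\rr)\ge2\lambda^{-2}>\|R_\perp\|$, by
\eqref{zero}. Hence $\mu_n(R)=\mu_n(G_0)+O(\eps^2\lambda^{-2})$.

Next, $\|G_0-\rr\|\le C\eps\lambda^{-3}$ and $\|\Phi\|\le C\ell$. So
\eqref{ref} can be written as
$$\rr_\#=(1-2\Phi)G_0(1-2\Phi)+O(\beta_\#(\lambda)\lambda^{-4}).$$
The first operator on the right has the same $\mu_n$ as
$G_0^{1/2}(1-2\Phi)^2G_0^{1/2}$. By \eqref{Phinorm}, the latter is
$G_0+O(\beta_\#(\lambda)\lambda^{-4})$. We conclude that
$$\Big|\frac1{E_n(H)-\xi_0}-\frac1{E_n(h_\#)-\xi_0}\Big|
\le C\beta_\#(\lambda)\lambda^{-4}.$$
Both denominators lie in $(0,\lambda^2/2]$, and the theorem follows.
\end{proof}

\section{\bf Proof of Theorem \ref{T4}}

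The channel is now fixed, so that $\ell\le C\eps$ and
$V_j(s)\ge c\,\omega(s)$. Let $\tau[u]=\sum_j\|u\|_{j,0}^2$. Since the
numbers \eqref{K} are positive, $k^\perp\ge c\,\tau$ and
$k^\parallel\ge0$.

\medskip\noindent{\bf Proof of (a).} On the support of $g_{\nu,1}$ we
have $|z_a|\ge1/(2\nu)$ for all $a\ne1$. For $1\le\nu\le\alpha$, this
gives $h_\eff[g_{\nu,1}]\le C\nu^2-c\,\nu\alpha$. Take $\nu$ to be a
small multiple of $\alpha$. Then $E_1(h_\eff)\le-c\alpha^2$, and by
Theorem \ref{T3} the same holds for $h_C$.

Let $u$ be a unit vector with $h_\#[u]\le-c\alpha^2$. Coercivity with
$\lambda=\Lambda\alpha$ gives $\|\nabla u\|\le C\alpha$, and then
$D[u]=o(1)$ by \eqref{Dform}. We drop the kinetic and repulsive terms,
and use $\|u\|_{j,s}^2\le2\|u\|_{j,0}^2+2|s|\|\nabla u\|^2$ for
$|s|<1/\alpha$. This yields
$$c\alpha^2\le\sum_j\int\omega(s)\|u\|_{j,s}^2\,ds
\le C\alpha(\tau[u]+1).$$
So $\tau[u]\ge c\alpha$. Applying this to a minimizing sequence, we get
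\begin{equation}\label{gap}
E_1(h_{\#+})\le E_1(h_\#)-c\,\eps\alpha .
\end{equation}
Since $E_1(H)=E_1(h_{\#+})+O(\eps^2\alpha^4)$ by Theorem \ref{T3}, (a)
follows.

\medskip\noindent{\bf A bound for large $|\xi|$.} Suppose that
$\xi<-\Lambda_1^2\alpha^2$, where $\Lambda_1\ge\Lambda$ is a large
constant. In this case we choose $\lambda$ so that $\xi_0=\xi$. Then $d$,
$d_\#$ and $\kappa^2$ are all comparable to $\lambda^2$. Let
$g=g_{\lambda,1}$ and $f=(h_0-\xi_0)g$. We have $\|f\|\le C\lambda^2$ and
$\tau[g]=\lambda|\phi(0)|^2$. By \eqref{Vform},
$\|\rr f-g\|_+=\|\rr\V_\eff g\|_+\le C\alpha$, so that
$\tau[\rr f-g]\le C\alpha^2/\lambda$. For large $\Lambda_1$ this is at
most $\tau[g]/4$. Hence $\tau[\rr f]\ge c\lambda$, and
\begin{equation}\label{low}
\|\rr k^\perp\rr\|\ge c\,\lambda^{-3}.
\end{equation}

\noindent{\bf Proof of (b).} We have
$\|R-A\|\ge\|\Pi_\perp R\Pi\|=\|R_\perp YG\|$. By \eqref{YW} and
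\eqref{G},
$$\|GWG\|\le\|YG\|\,\|R_\perp YG\|
\le C\eps^{-1/2}\kappa^{1/2}d^{-1}\|R_\perp YG\| .$$
It therefore suffices to prove that
\begin{equation}\label{GWG}
\|GWG\|\ge c\,\eps\kappa/d^2 .
\end{equation}
If $\xi<-\Lambda_1^2\alpha^2$, then $G=G_0$, and
$G_0WG_0=\rr W\rr+O(\eps^2\lambda^{-4})$ by \eqref{YW}. So \eqref{GWG}
follows from Proposition \ref{P1} and \eqref{low}, provided that
$\eps\kappa$ is small enough.

Otherwise $\kappa\le C\alpha$, and we take $\lambda=\Lambda\kappa$. Let
$E_\xi=\inf\sigma(h_\eff-W)$. Comparing the norms of $G_0$ and
$\rr_{\eff+}$ in \eqref{ref} gives
$E_\xi=E_1(h_{\eff+})+O(\eps^2\alpha^2)$. By \eqref{gap},
$E_1(h_\eff)-E_\xi\ge c\,\eps\alpha$. Since $G=\Pi R\Pi$ is positive,
$\|G\|=(E_\xi-\xi)^{-1}$, and this is at least $1/(2d)$ by \eqref{off}.
Take a Weyl sequence $u_n$ for $h_\eff-W$ at $E_\xi$, and put
$f_n=(h_\eff-W-\xi)u_n$. Then $\|f_n\|\to E_\xi-\xi\le2d$, while
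$$\liminf\,\langle f_n,GWGf_n\rangle=\liminf W[u_n]
\ge E_1(h_\eff)-E_\xi\ge c\,\eps\alpha .$$
This proves \eqref{GWG}.

\medskip\noindent{\bf Proof of (c).} If $\xi\ge-\Lambda_1^2\alpha^2$,
then (a) gives
$$\|R-R_\#\|\ge\frac1d-\frac1{d_\#}=\frac{E_1(h_\#)-E_1(H)}{d\,d_\#}
\ge\frac{c\,\eps\kappa}{d\,d_\#}.$$
Otherwise we again take $\xi_0=\xi$. Since $\kappa^2\le B^{1/3}$, we have
$\eps^2\alpha/\lambda\le C\eps^{3/2}\lambda^{-3/2}$. Propositions
\ref{P1} and \ref{P2}, with \eqref{Phinorm} and \eqref{low}, then give
$$\|R-R_\#\|\ge\|G_0-\rr_\#\|
\ge c\,\eps\lambda^{-3}-C\eps^{3/2}\lambda^{-3/2}.$$
By (b), also $\|R-R_\#\|\ge c\,\eps^{3/2}\lambda^{-3/2}$. A suitable
positive combination of the two inequalities yields
$\|R-R_\#\|\ge c\,\eps\lambda^{-3}$, which is (c). \qed

\section{\bf The fermionic case}

A permutation of the electrons permutes the vectors $r_a$ up to sign and
preserves the charges $q_a$. The functions $V_a$ and $\Phi_a$ are even,
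and $m_a$ is unchanged when $r_a$ changes sign. Hence $H$, $\Pi$, $Y$,
$W$, $\Phi$, $k^\perp$, $k^\parallel$, $\tau$ and the four models all
commute with permutations. Propositions \ref{P1} and \ref{P2} and the
bounds \eqref{Rperp}, \eqref{YW} and \eqref{Phinorm} therefore restrict
to $\mathcal{H}_{\rm f}$.

The remaining arguments, namely \eqref{fesh}--\eqref{off} and sections 5
and 6, can be carried out inside $\mathcal{H}_{\rm f}$, provided that it
contains substitutes for the trial functions \eqref{trial}. Each of these
is supported in the chamber $z_1<\dots<z_N$, so its permuted copies have
disjoint supports. Its normalized antisymmetrization thus has the same
norms $\|g\|$, $\|\nabla g\|$, $\|\Delta g\|$, $\|Hg\|$, and the same
expectations of $h_\#$ and $\tau$. For $g_{\nu,0}$ it also has the same
norm $\|h_\#g\|$. These are the only properties that were used, and
Theorem \ref{T5} is proved. \qed

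\section{\bf Concluding remarks}

For one electron, $h_{C+}$ is as solvable as $h_C$. It is obtained from
$h_C$ by the substitution
$$\log B\ \longrightarrow\ \log B
+\frac{Z(K^\perp_\M+K^\parallel_\M)}{\sqrt B}.$$
The even eigenvalues of $h_C$ are given by a transcendental equation,
derived for hydrogen by matched asymptotics in \cite{HH,KP}. Theorem
\ref{T3} shows that the levels of $h_C$ approximate those of $H$ up to
$O(\alpha B^{-1/2})$. It also supplies the first correction to the
equation, after which the error is $O(\alpha^4/B)$.

The third model of \cite{BD}, $h_\delta=h_0+2\alpha v_\delta$ with
$v_\delta=\sum_aq_a\delta(z_a)$, has error $C\alpha/d_\delta^2$
\cite[Theorem 1.5]{BD}. This is already of the right order. Indeed, the
dilation used in \cite[Lemma 6.2]{BD} turns $h_\delta$ and $h_C$ into
$\alpha^2(h_0+2v_\delta)$ and $\alpha^2(h_0+2v_\delta+\alpha^{-1}v_Q)$.
Here $v_Q$ is a non-zero bounded form on $H^1$ which does not depend on
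$B$. If $-\xi$ is a large fixed multiple of $\alpha^2$, the two
resolvents thus differ by exactly the order $\alpha^{-3}$, whereas
$R-R_C=O(\eps)$.

Some questions remain. We have not shown that the powers of $\alpha$ in
$\beta_{\eff+}$ and $\beta_{C+}$ are optimal. Our lower bounds concern
$\xi$ below the spectrum, and an individual excited level may be
approximated better than Theorem \ref{T3} states. Finally, we have not
tracked the dependence of the constants on $N$, which would be needed for
the maximal ionization problem raised in \cite{BD}.

\end{document}
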